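\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Li}{\mathop{\rm Li}\nolimits_2}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\bb}{\bar b}

\begin{document}

\begin{center}{\Large\bf Electroweak Corrections to the Tau Spectral Moments}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Hadronic $\tau$ decays give access to the strong coupling and to the strange
quark mass at a scale below 2 GeV. The determinations reviewed in
Ref.~\cite{Pich} rest on the ratio $R_\tau$ of the hadronic and electronic
widths \cite{BNP} and on its weighted integrals \cite{LDP},
\begin{equation}
R^{kl}_\tau=\int_0^1dx\,(1-x)^kx^l\,\frac{dR_\tau}{dx}\,,\qquad x=s/m_\tau^2\,.
\end{equation}
The non-strange width is written there as
\begin{equation}\label{eq:old}
R_{\tau,V+A}=N_C|V_{ud}|^2S_{EW}\,(1+\delta'_{EW}+\delta_P+\delta_{NP})\,,
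\end{equation}
where $S_{EW}$ contains the short--distance logarithm \cite{Sirlin} and
$\delta'_{EW}=5\alpha/12\pi$ is the remaining one--loop term \cite{BL}.

The electroweak part of (\ref{eq:old}) has since been improved. Erler resummed
the QCD correction to the logarithm and assigned an uncertainty of
$3\times10^{-4}$ to the missing orders \cite{Erler}. The Wilson coefficient is now
known at $O(\alpha\alpha_s)$ \cite{MGJ}. Very recently, Chen, Chen and Chen
obtained the complete $O(\alpha\alpha_s)$ correction to the total width from
the four--loop forward amplitude \cite{CCC}. The moments, which are needed to fix
$\delta_{NP}$ and $m_s$, are in a less advanced state. Their radiative corrections
are being organized for lattice simulations, and the initial--state part is known
analytically \cite{lattice}, but I know of no complete result even at $O(\alpha)$.

This paper goes beyond Ref.~\cite{CCC} in two respects. It gives the whole
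distribution $dR_\tau/dx$, and hence every moment, in closed form at
$O(\alpha)$ and $O(\alpha\alpha_s)$. It also gives the $O(\alpha\alpha_s^2)$ term
in the Fermi theory, except for a piece proportional to
$\beta_0=11-2n_f/3$, which remains unknown. The result of Ref.~\cite{CCC}
is not used as input, and serves as a check.

The calculation relies on the conformal symmetry of massless QCD at low orders,
as in the Crewther relation \cite{Crewther} and in Ref.~\cite{CHSY}. Writing a
conformal three--point function as a sum of free--fermion and free--scalar terms
is also a known device \cite{OP,HM}. The additional step is to read the remaining
four--point contribution from published gauge $\beta$ functions. Only one--loop
integrals are then left.

\section{The Invariant--Mass Distribution}

We take $s=(p_\tau-p_\nu)^2$, so that radiated photons are included in the final
system. Quarks are massless, power corrections are omitted, $y=1-x$, and
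$a_s=\alpha_s(m_\tau^2)/\pi$ is the $\overline{\rm MS}$ coupling. The result is
\begin{equation}\label{eq:main}
\frac{dR_{\tau,V+A}}{dx}=N_C|V_{ud}|^2S_{EW}\Big\{w\,(1+a_s+\cdots)
+\frac\alpha\pi\big[e_0+a_se_1+a_s^2e_2\big]\Big\}\,,
\end{equation}
where $w=2(1-x)^2(1+2x)$, the dots are the known pure QCD terms, and
\begin{align}
e_0&=\bar f_\mu+\tfrac23f_Y-\tfrac16w\,,\label{eq:e0}\\
e_1&=\bar f_\mu+\tfrac16f_Y-w\left(\tfrac12\ln x+\tfrac{25}{36}\right),\label{eq:e1}\\
e_2&=\tfrac1{12}\bar f_\mu+\tfrac{17}{72}f_Y
+w\left(\tfrac7{24}\ln x-\tfrac{29}{144}\right)\nonumber\\
&\quad+w\sum_qQ_q^2\left(\tfrac18\ln x-\tfrac{101}{96}+\zeta_3\right)
+\beta_0\,\tilde e(x)\,.\label{eq:e2}
\end{align}
Here $\bar f_\mu=f_\mu-(\frac{25}8-\frac{\pi^2}2)w$, and
\begin{align}
f_\mu&=-\tfrac12w\,\cD(x)-\tfrac16(31-6x^2+16x^3)\ln x
-\tfrac1{12}(1-x)(15-19x+86x^2)\,,\label{eq:fmu}\\
f_Y&=-3x(2-3x+2x^2)\ln x+\tfrac32(1-x)(1-3x)\,,\label{eq:fY}\\
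\cD(x)&=\ln^2x+2\Li(1-x)+4\zeta_2\,.
\end{align}
The function $\tilde e$ does not depend on $n_f$ and is not determined here.
Through $O(\alpha\alpha_s)$ the short--distance factor is
\begin{equation}\label{eq:SEW}
S_{EW}=1+\frac\alpha\pi\left[\Big(1-\frac{a_s}4\Big)\ln\frac{M_Z^2}{m_\tau^2}
+\frac{a_s}4\,\Omega\right],\qquad
\Omega=\frac{c_W^2}{s_W^4}\ln\frac{M_Z^2}{M_W^2}-\frac2{s_W^2}\,,
\end{equation}
with $c_W^2=1-s_W^2=M_W^2/M_Z^2$. Its higher orders and its resummation
\cite{Erler,MGJ} do not depend on $x$, so they cancel in $R_\tau^{kl}/R_\tau^{00}$.

The split between $S_{EW}$ and the $e_i$ is defined as follows. In the Fermi
theory we use the Feynman--gauge photon propagator $1/k^2-1/(k^2-\Lambda^2)$, drop
inverse powers of $\Lambda$, and put $\Lambda=m_\tau$ in the logarithms at the end.
With $m_\tau=1$ and $\Gamma_0=G_F^2/192\pi^3$, we write
\begin{equation}\label{eq:rate}
\frac{d\Gamma}{dx}=N_C|V_{ud}|^2\,\Gamma_0\,C^2(\Lambda)
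\left[r\,w(x)+\frac\alpha\pi F(x)\right],\qquad S_{EW}=C^2(m_\tau)\,,
\end{equation}
where $r$ is the QCD spectral function in units of its free value.

\section{Current Correlators}\label{sec:corr}

Let $J^a$ and $J^0$ be the isovector and isoscalar left--handed quark currents.
The photon couples to $J^3+YJ^0$, with $Y=1/6$. Consider the diagrams in which all
these currents lie on one quark line. The only other class starts at
$O(\alpha\alpha_s^2)$ and is added in Section~\ref{sec:beta}. The photon has zero,
one or two ends on the line. At fixed neutrino momentum, $F$ is therefore a linear
functional of the two--, three-- and four--current correlators.

At separated points these correlators are conformally invariant through
$O(\alpha_s)$. At $O(\alpha_s^2)$ they are linear in $n_f$, and the breaking of the
symmetry is proportional to $\beta_0$ \cite{Crewther,BKM}. From now on, all $a_s^2$
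terms are evaluated at $n_f=33/2$. The known coefficient
$\frac{365}{24}-11\zeta_3-n_f(\frac{11}{12}-\frac23\zeta_3)$ \cite{CKT} then gives
\begin{equation}
r=1+a_s+\tfrac1{12}a_s^2\,.
\end{equation}

Conformal symmetry and current conservation fix the three--point functions, up to
polynomials in the momenta, which have no cut \cite{OP}. The correlator
$\langle J^0J^+J^-\rangle$ is parity odd and has a unique form. It is normalized by
the anomaly, so it keeps its free value; this has been verified at two loops
\cite{JT}. The correlator $\langle J^aJ^bJ^c\rangle$ is parity even and admits two
structures. These are realized by a free Weyl doublet (F) and by free massless
scalar doublets (S), which we normalize to the same two--point function. Thus
\begin{equation}\label{eq:three}
\langle JJJ\rangle=n_F\langle JJJ\rangle_F+n_S\langle JJJ\rangle_S\,,\qquad
n_F+n_S=r\,,
\end{equation}
where the second relation is the Ward identity.

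The two weights follow from the operator product expansion. At large Euclidean
$k$, the product $J^a_\mu J^b_\nu$ is proportional to
\begin{equation}\label{eq:OPE}
\frac{[T^a,T^b]}{k^2}\Big(k_\mu J_\nu+k_\nu J_\mu-\delta_{\mu\nu}\,k\!\cdot\!J
+\lambda P_{\mu\nu}\,k\!\cdot\!J\Big)
+\kappa\,\frac{\{T^a,T^b\}}{k^2}\,\epsilon_{\mu\nu\rho\sigma}k_\rho J_\sigma\,,
\end{equation}
with $P_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$ and the flavour matrices inserted
in $J$. The tree amplitudes give $(\lambda,\kappa)=(0,1)$ for F and $(1,0)$ for S.
In QCD $\kappa=1/r$ \cite{Crewther}, and $1-\lambda$ is the coefficient of the
unpolarized Bjorken sum rule \cite{Bj},
$$1-\lambda=1-\tfrac23a_s-\left(\tfrac{23}6-\tfrac8{27}n_f\right)a_s^2\,.$$
Inserting (\ref{eq:OPE}) in (\ref{eq:three}) gives $n_S=\lambda r$, that is,
\begin{equation}\label{eq:n}
n_F=1+\tfrac13a_s+\tfrac{17}{36}a_s^2\,,\qquad n_S=\tfrac23a_s-\tfrac7{18}a_s^2\,.
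\end{equation}

The four--point function is not fixed by the symmetry. However, only one integral
of it is needed. Subtract from all isovector QCD correlators $n_F$ times those of F
and $n_S$ times those of S. After a local $F_{\mu\nu}^2$ term is adjusted, the
remainder has no two-- or three--point function. By the Ward identities, its
four--point function is then transverse in each leg.

Join two of these legs with a massless propagator. Transversality forces a soft
external leg to enter through its field strength, so the current vertex has no
ultraviolet divergence. The short--distance product of the two joined currents
produces only three other terms of dimension four or less. The scalar mass term is
cancelled by keeping the scalars massless. Operators that vanish by the equations
of motion do not contribute. The gluon operator $G^2$ requires a second quark loop.
The overall divergence is a polynomial and has no cut.

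The absorptive part of this self--energy is therefore finite, transverse and
independent of $\Lambda$. By dimensional analysis it is a constant times the free
spectral function. For a general flavour group, the two orderings of the
generators along the line give the Casimir factors $C_R$ and $C_R-C_G/2$. We can
thus write the constant as $h\,(\bar uC_R+\bar vC_G)$, where $h$ is the squared
coupling of the exchanged boson divided by $16\pi^2$.

To find $\bar u$ and $\bar v$, let us gauge the flavour group. In the
background--field method \cite{Abbott}, its $\beta$ function is the logarithmic
coefficient, i.e.\ the absorptive part, of the background self--energy. The
contribution of one matter line, in units of its free one--loop value, has the form
\begin{equation}\label{eq:uv}
r+h\,(u\,C_R+v\,C_G)+O(h^2)\,.
\end{equation}
As long as $\alpha_s$ does not run, $u$ and $v$ are independent of the scheme chosen
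for $h$. With a gauge--invariant regulator for the gauge--field loop,
(\ref{eq:uv}) is a linear functional of the same matter correlators as before. For
the remainder, only the graph just discussed survives. The free two--loop values
are $(u,v)=(3,5)$ for F and $(12,2)$ for S \cite{Jones}. Hence
\begin{equation}\label{eq:ubar}
\bar u=u-3n_F-12n_S\,,\qquad \bar v=v-5n_F-2n_S\,,
\end{equation}
where $u$ and $v$ now denote the QCD values.

In the charged current, the isovector photon sees charges $\pm1/2$ on the two
sides of the loop. The two orderings then weigh $1/4$ and $-1/4$, which amounts to
$C_R=1/4$ and $C_G=1$. The isoscalar photon has $C_R=Y^2$ and $C_G=0$, and gives
$Y^2u$. The interference of the two cancels between the $u$ and $d$ quarks.
Altogether,
\begin{equation}\label{eq:master}
F=n_Ff_F+n_Sf_S+Y\hat f_Y+\tfrac14\left(Y^2u+\tfrac14\bar u+\bar v\right)w\,.
\end{equation}
The three functions are one--loop quantities. A free fermion doublet of
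hypercharge $Y$ has the correction $f_F+Y\hat f_Y+\frac34Y^2w$. A free scalar
doublet has $f_S+3Y^2w$, since $G$ parity forbids a linear term.

\section{Free Doublets}

It is enough to consider three decays in which one member of the doublet is
neutral. The fermion case $Y=-1/2$ is the leptonic decay of the $\tau$. Its
correction is the known function (\ref{eq:fmu}), which is also the charged--lepton
spectrum in $b\to ul\bar\nu$ \cite{JK}. It integrates to $25/8-\pi^2/2$. We must
compute the fermion case $Y=1/2$, labelled $+$, and the scalar case with charges
$(-1,0)$, labelled $s$.

Let $p$, $p_1$ and $k$ be the momenta of the $\tau$, the charged product and the
photon. Put $P=p_1+k$, and let $Q=p-P$ be the momentum of the neutral pair. In the
$\tau$ rest frame we define
\begin{gather*}
a=P^0-|\vec P|\,,\quad b=P^0+|\vec P|\,,\quad \bb=1-b\,,\quad z=a+b\,,\quad t=ab\,,\\
\delta=b-a\,,\quad \ell=\ln(b/a)\,,\quad L=\ln b\,,\quad Q^2=(1-a)\bb\,.
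\end{gather*}
Both $x$ and $\omega=2p\cdot k$ range over $[a,b]$. The Born measure is $db\,dx$ at
$a=0$, and the radiative one is $(\alpha/4\pi)\,da\,db\,dx\,d\omega$.

In the $+$ case, a Fierz transformation joins the two charged fermions into a
scalar density. This is legitimate because the regulator is four--dimensional. The
Born distribution is $12\,b\bb$.

In the scalar case, the equations of motion reduce the vertex to
$\bar u_\nu P_R(1-2\sla Q)u_\tau$. The $\tau$ mass counterterm adds a term
proportional to $y-2\bb$, which vanishes on integration over $x<b<1$. Define
$\langle X\rangle=\frac12{\rm Tr}[\sla p_\nu(1-2\sla Q)X(1-2\sla Q)]$ and the unit
vector $n=(2P-zp)/\delta$. Then
\begin{gather*}
\langle1\rangle=-4Q^2\,,\qquad \langle\sla p\rangle=(1-4Q^2)\,y+4Q^2(2-z)\,,\\
\langle\sla n\rangle=(1-4Q^2)\,\frac{(2-z)y-2Q^2}{\delta}+4Q^2\delta\,.
\end{gather*}
The Born distribution is $6\sigma$, where
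$\sigma=\langle\sla p+1\rangle_{a=0}=(1-4\bb)y+4\bb^2$. Both Born distributions
integrate to $w(x)$.

In the gauge $p\cdot\varepsilon=0$, real emission multiplies the $\tau$ spinor by
$E+\sla\varepsilon\sla k\,(1/t-1/\omega)$ in the $+$ case and by
$E+\sla k\sla\varepsilon/\omega$ in the scalar case, with
$E=2p_1\cdot\varepsilon/t$. The eikonal sum is
$$\cE=\sum_\varepsilon E^2=\frac{4(\omega-a)(b-\omega)}{t\,\omega^2}\,,\qquad
I=\int_a^b d\omega\,\cE=\frac4t\,(z\ell-2\delta)\,.$$
For fermions, the spin sum replaces the Born factor $b$ by
$(z-t)\cE+2(\omega-t)^2/\omega t$. For scalars, it replaces $\sla p+1$ by
$\cE(\sla p+1)+2\sla P_\perp/t+2\sla k/\omega$, where $P_\perp$ is the part of $P$
orthogonal to $p$ and $k$. After integrating over $\omega$ and the photon azimuth,
\begin{align}
\rho_+&=12\,Q^2\left[(z-t)I+\delta\,(z-4t)/t+2t\ell\right],\\
\rho_s&=6\left[I\langle\sla p+1\rangle+\delta\langle\sla p\rangle
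+H\langle\sla n\rangle\right],\qquad H=(4z-2t)\,\ell/\delta+z-8\,.
\end{align}

The virtual terms and the region $a<a_0\to0$ are evaluated in $d=4-2\epsilon$
dimensions. They are given in units of $\alpha/4\pi$, with a common factor
$(4\pi)^\epsilon\Gamma(1+\epsilon)$ removed. For the denominators $k^2$,
$k^2+2k\cdot p$ and $k^2+2k\cdot p_1$, the numerators $1$, $k^\mu$ and $k^2$ give
$C_0$, $C_pp^\mu+C_1p_1^\mu$ and $B_0$, with
\begin{gather*}
bC_0=-\frac1{2\epsilon^2}+\frac L\epsilon-L^2-\Li(\bb)\,,\qquad C_p=-\frac L{\bb}\,,\\
b\,(C_1+C_p)=-\frac1\epsilon-2+2L\,,\qquad B_0=\frac1\epsilon+2-bC_p\,.
\end{gather*}
The vertex numerators are $2b+2\sla k\sla p_1+2\sla p\sla k+d\,k^2$ for fermions and
$2b+2\sla k\sla p_1+2p\cdot k+k^2$ for scalars. The $\tau$ leg adds
$-3/2\epsilon-2$. The regulator photon, including its wave--function terms,
subtracts $3U+\frac52$ and $\frac32U+2$ respectively, where
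$U=1/\epsilon-\ln\Lambda^2$. The corrections to the two amplitudes are thus
\begin{align*}
V_+&=2bC_0-\frac5{2\epsilon}+3\ln\Lambda^2-\frac52+\frac{2L}{\bb}\,,\\
V_s&=2bC_0-\frac3\epsilon+\frac32\ln\Lambda^2-4+2C_p\,(b-\sla p_1)\,.
\end{align*}

For $a<a_0$ the measure acquires the factor
$[t\,\xi(1-\xi)]^{-\epsilon}/\Gamma(1-\epsilon)$, with $\xi=(\omega-a)/\delta$.
Setting $\ell_0=\ln(b/a_0)$, the integral of $\cE$ over this region is
$$\frac2{\epsilon^2}+\frac{6-4L}\epsilon+8-8\zeta_2-2\ell_0^2+8\ell_0-12L+4L^2\,.$$
Fermions have the additional collinear term $(d-2)\omega/bt$, which contributes
$-1/\epsilon-1-\ell_0+2L$. The poles cancel against the virtual terms, leaving
\begin{align}
K_+&=12\,b\bb\left[-2\ell_0^2+7\ell_0-10L-4\Li(\bb)-8\zeta_2+2+6\ln\Lambda^2\right]
+48\,bL\,,\\
K_s&=6\sigma\left[-2\ell_0^2+8\ell_0-8L-4\Li(\bb)-8\zeta_2+3\ln\Lambda^2\right]
+24\,(2b-1)L\,.
\end{align}

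The remaining region is $a_0<a<x<b<1$. Both $\rho_+$ and $\rho_s$ are odd under
$a\leftrightarrow b$, so the square $x<a,b<1$ can be added at no cost:
\begin{equation}
f_i(x)=\frac14\int_x^1db\left[K_i+\int_{a_0}^1da\,\rho_i\right].
\end{equation}
Apart from powers of $a$ times $1$ or $\ell$, the inner integral needs only
$$\int_0^1da\,\frac\ell\delta=\frac{\cD(b)}2-\zeta_2\,,\qquad
\int_0^1\frac{da}\delta\left(\frac\ell\delta-\frac1b\right)=-\frac L{b\bb}\,.$$
The dependence on $a_0$ cancels, and the dilogarithms appear only through $\cD(b)$.

In the $+$ case the coefficient of $\cD(b)$ is $-6b\bb=w'(b)/2$. Integrating it by
parts with $\cD'(b)=2L/b\bb$, one finds
\begin{equation}\label{eq:fplus}
f_+=w\left[\tfrac32\ln\Lambda^2-\tfrac12\cD(x)\right]
+\int_x^1db\left[(6-20b+26b^2)L+\frac{31}{6b}+\frac{55}6-\frac{3b}2-\frac{77b^2}6\right].
\end{equation}

In the scalar case the dilogarithmic part of the integrand is
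$\frac32[-2\cD\,\Theta'+(\frac12\cD-\zeta_2)\Psi']$. The primes here denote
$\partial/\partial\bb$, and
$$\Theta=y(\bb-2\bb^2)+\tfrac43\bb^3\,,\qquad
\Psi=2b\bb\,(3+\bb)(1-4\bb^2)(y-\bb)\,.$$
Since $\Theta=w/6$ at $\bb=y$ and $\Psi$ vanishes at both ends, the same
integration by parts gives
\begin{align}
f_s&=w\left[\tfrac34\ln\Lambda^2-\tfrac12\cD(x)\right]
+\frac32\int_0^yd\bb\,\left(N_1L+N_0\right),\label{eq:fs}\\
N_1&=y(-8-8\bb+60\bb^2+32\bb^3)+4+\tfrac23\bb+\tfrac{70}3\bb^2-80\bb^3-40\bb^4\,,\nonumber\\
N_0&=y(20-28\bb+94\bb^2+40\bb^3)-\tfrac{184}9-\tfrac{17}9\bb+\tfrac{310}9\bb^2
-116\bb^3-48\bb^4+\frac{184-144y}{9b}\,.\nonumber
\end{align}

The integrals in (\ref{eq:fplus}) and (\ref{eq:fs}) are elementary. The last terms
of these two equations become, respectively,
\begin{gather*}
-\tfrac16(31+36x-60x^2+52x^3)\ln x+\tfrac1{12}(1-x)(3-35x-86x^2)\,,\\
-\tfrac16(41-36y+69y^2-34y^3)\ln x-\tfrac1{12}\,y\,(82-234y+140y^2)\,.
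\end{gather*}
Comparing with (\ref{eq:fmu}), we get $f_+-f_\mu=f_Y+\frac32w\ln\Lambda^2$ and
$f_s-f_\mu=\frac34w\,[\ln(\Lambda^2/x)+\frac32]$. The functions in
(\ref{eq:master}) are therefore
\begin{equation}\label{eq:free}
\hat f_Y=f_Y+\tfrac32w\ln\Lambda^2\,,\quad
f_F=f_\mu+\tfrac12\hat f_Y-\tfrac3{16}w\,,\quad
f_S=f_\mu+\tfrac34w\Big(\ln\frac{\Lambda^2}x+\frac12\Big)\,.
\end{equation}

\section{Beta--Function Coefficients}\label{sec:beta}

Write $u=3+u_1a_s+u_2a_s^2$ and $v=5+v_1a_s+v_2a_s^2$. The mixed QED--QCD
correction to the neutral spectral function gives $u_1=-1$ \cite{Kataev}. In the
three--loop $SU(2)$ $\beta$ function of the Standard Model, the one--loop quark term
$n_G/4$ is accompanied by $\frac{13}{64}n_G\,\alpha_2\alpha_3/\pi^2$, where $n_G$ is
the number of generations \cite{MSS}. By (\ref{eq:uv}), this means
$\frac34u_1+2v_1=\frac{13}4$, so $v_1=2$.

At the next order the $n_f$ dependence has to be separated. Let
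$h_A=\alpha_A/4\pi$. Denote by $T_A$ and $C_A$ the index and Casimir of a Weyl
multiplet, and by $G_A$ the adjoint Casimir. Let $N_B$ and $N'_B$ be the total
indices of Weyl fermions and of complex scalars. In the cases needed below, the
coefficient of $h_A^2h_{A'}h_B^2$ in $dh_A/d\ln\mu^2$, for $B\ne A,A'$, has the group
structure \cite{PT}
\begin{align}
&\sum_fT_AC_B\Big[C_{A'}\,(U_2C_B+U_GG_B+U_fN_B+U_sN'_B)\nonumber\\
&\qquad\qquad+\delta_{AA'}G_A\,(V_2C_B+V_GG_B+V_fN_B+V_sN'_B)\Big]\nonumber\\
&+c_b\sum_fT_AC_B\sum_fT_BC_{A'}
+\frac{3\,\delta_{AA'}\,c_d}{\dim B}\Big(\sum_fT_AC_B\Big)^2\,.\label{eq:ansatz}
\end{align}
The last line contains the diagrams with the $A$ and $A'$ bosons on two different
fermion loops. When several groups are exchanged, $h_B^2C_B^2$ becomes
$(\sum_Bh_BC_B)^2$.

For a simple group, the $C_F^3$, $C_AC_F^2$, $C_F^2n_f^2$ and $d_Fd_F$ terms of
the four--loop result \cite{RVL} give
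$$U_2=-69\,,\quad U_G+V_2=\tfrac{2102}{27}-\tfrac{176}9\zeta_3\,,\quad
U_f+c_b=-\tfrac{338}{27}+\tfrac{176}9\zeta_3\,,\quad
c_d=\tfrac{176}9-\tfrac{128}3\zeta_3\,.$$
Five further equations come from the four--loop Standard Model functions
\cite{DHPST}, whose coefficients are four times ours. With
${\cal U}=\frac43U_2+3U_G+6U_f$, the same combination ${\cal V}$ of the $V_i$, and
$X_i=\frac43U_i+3V_i$, they read
\begin{align*}
h_2^3h_1h_3:&\quad \tfrac15\left(\tfrac34U_2+2V_2\right)=\tfrac{161}{20}\,,\\
h_1^2h_2h_3^2:&\quad \tfrac3{10}\,{\cal U}+\tfrac{99}{10}c_b=-\tfrac{437}3+\tfrac{736}5\zeta_3\,,\\
h_2^3h_3^2:&\quad \tfrac92\,{\cal U}+12\,{\cal V}+\tfrac{27}2(c_b+c_d)=\tfrac{2587}3-640\zeta_3\,,\\
h_3^3h_1^2:&\quad \tfrac{137}{1200}X_2+\tfrac{11}{20}\left(6X_f+\tfrac3{10}X_s\right)
+\tfrac{121}{50}\left(c_b+\tfrac38c_d\right)=-\tfrac{17771}{270}+\tfrac{451}{18}\zeta_3\,,\\
h_3^3h_2^2:&\quad \tfrac94\left(\tfrac34X_2+2X_G+6X_f+\tfrac12X_s\right)
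+\tfrac{27}2\left(c_b+\tfrac38c_d\right)=\tfrac{953}9-\tfrac{475}6\zeta_3\,.
\end{align*}
The solution is unique. It has $V_2=46$, $c_b=-\frac{46}3+16\zeta_3$,
$X_s=\frac12X_f-\frac{28}9$, and
\begin{align*}
U_G&=\tfrac{860}{27}-\tfrac{176}9\zeta_3\,,& U_f&=\tfrac{76}{27}+\tfrac{32}9\zeta_3\,,\\
V_G&=\tfrac{323}{27}-\tfrac{44}9\zeta_3\,,& V_f&=-\tfrac{170}{27}+\tfrac89\zeta_3\,.
\end{align*}
As a check, (\ref{eq:ansatz}) then reproduces the $h_1^3h_3^2$ coefficient
$\frac{83389}{675}-\frac{68656}{225}\zeta_3$ of Ref.~\cite{DHPST}, which has not been
used.

In the normalization (\ref{eq:uv}), $u_2=\frac18(\frac43U_2+3U_G+n_fU_f)$, and
likewise for $v_2$. At $n_f=33/2$ the $\zeta_3$ terms cancel, and
\begin{equation}\label{eq:uvQCD}
u=3-a_s+\tfrac{25}4a_s^2\,,\qquad v=5+2a_s-\tfrac56a_s^2\,.
\end{equation}
Equations (\ref{eq:ubar}), (\ref{eq:master}) and (\ref{eq:free}) combine into
\begin{equation}\label{eq:F}
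F=rf_\mu+\Big(\frac{n_F}2+Y\Big)\hat f_Y+\frac w4\left[3n_S\ln\frac{\Lambda^2}x
+\Big(Y^2+\frac14\Big)u+v-\frac{13}2n_F-\frac72n_S\right].
\end{equation}
We now insert (\ref{eq:n}) and (\ref{eq:uvQCD}), set $Y=1/6$ and $\Lambda=1$, and
divide by the electronic width $\Gamma_0[1+\frac\alpha\pi(\frac{25}8-\frac{\pi^2}2)]$.
This gives (\ref{eq:e0}), (\ref{eq:e1}) and the first line of (\ref{eq:e2}).

It remains to attach the photon to a second quark loop. With one photon end and two
gluons, that loop vanishes by Furry's theorem. With both ends, it is a correction to
the gluon propagator. The one--loop bubble $\ln(-k^2/\mu^2)-\frac53$ of each flavour
is then supplemented by
$\frac{3\alpha}{4\pi}Q_q^2\,[\ln(-k^2/\mu^2)-\frac{55}{12}+4\zeta_3]$, which differs
from it only by a factor and a constant. One flavour contributes
$a_s^2(\frac16\ln x-\frac{11}{12}+\frac23\zeta_3)$ to $r$ \cite{CKT}. The addition to
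$e_2$ is therefore
$$\tfrac34\,w\sum_qQ_q^2\left[\tfrac16\ln x-\tfrac{11}{12}+\tfrac23\zeta_3
+\tfrac16\left(4\zeta_3-\tfrac{35}{12}\right)\right],$$
which is the charge--dependent term in (\ref{eq:e2}).

\section{The Short--Distance Factor}

The coefficient $C$ follows from Sirlin's current--algebra analysis \cite{Sirlin}.
At zero external momenta, the difference between the Standard Model and the Fermi
theory depends on the final doublet only through $Y\kappa$ and $\lambda$ in
(\ref{eq:OPE}), and it does so linearly. For a lepton doublet $Y\kappa=-1/2$ and
$\lambda=0$, and $C=1$ by the definition of $G_F$. In the box diagrams, contraction
with the lepton line gives the weights $5/2$, $-3\lambda/4$ and $3Y\kappa$ to the
three structures in (\ref{eq:OPE}).

The $Y\kappa$ term comes from exchanging a $W$ and the hypercharge boson.
Subtracting its Fermi--theory counterpart leaves $3Y\kappa\,\alpha/4\pi$ times
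$$\int_0^\infty dk^2\left[\frac{M_W^2}{k^2+M_W^2}
\Big(\frac1{k^2}+\frac{s_W^2/c_W^2}{k^2+M_Z^2}\Big)
-\frac{\Lambda^2}{k^2(k^2+\Lambda^2)}\right]=\ln\frac{M_Z^2}{\Lambda^2}\,.$$

The $\lambda$ term involves only the $SU(2)$ bosons. With $\Delta_W=1/(k^2+M_W^2)$ and
$\Delta_3=s_W^2/k^2+c_W^2/(k^2+M_Z^2)$, it is
\begin{equation}
\frac32\lambda g^2\left\{\int\!\frac{d^4k}{(2\pi)^4}
\left[\frac{\Delta_W+\Delta_3}{2k^2}-\Delta_W\Delta_3
-\frac{M_W^2\Delta_W\Delta_3}{2k^2}\right]-\frac1{16\pi^2}\right\}.
\end{equation}
The third term in the bracket is the box. The first two form the quark vertex
correction: a soft $W$ field shifts the momentum in the factor $k_\rho/k^2$ of
(\ref{eq:OPE}) and in the boson propagator. The constant subtracts these two terms
with all masses equal to a regulator mass, as the $SU(2)$ Ward identity requires.
The bracket reduces to $M_W^2/[2k^2(k^2+M_W^2)(k^2+M_Z^2)]$. In the Fermi theory the
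vertex and box terms cancel each other. Thus
\begin{equation}\label{eq:C}
C(\Lambda)=1+\frac\alpha{4\pi}\left[\frac32(1+2Y\kappa)\ln\frac{M_Z^2}{\Lambda^2}
+\frac34\lambda\,\Omega\right],
\end{equation}
and (\ref{eq:SEW}) follows with $\kappa=1-a_s$ and $\lambda=2a_s/3$.

The dependence on $s_W$ agrees with the two--loop matching of Ref.~\cite{MGJ}. The
coefficient of $\ln\Lambda^2$ in (\ref{eq:F}) is $(\frac34r+\frac32Y)w$, so $\Lambda$
cancels in (\ref{eq:rate}). At $O(\alpha\alpha_s^2)$ top--quark loops also enter the
matching; they are not computed here.

\section{Spectral Moments}

Every moment follows from powers, single logarithms and
$$\int_0^1dx\,x^{N-1}\cD(x)=\frac1N\Big(\pi^2-2\sum_{j=1}^{N-1}j^{-2}\Big)\,.$$
The $\pi^2$ terms cancel in $\bar f_\mu$, so all moments of $e_0$ and $e_1$ are
rational. For the total width,
\begin{gather}
\int_0^1e_0\,dx=\frac5{12}\,,\qquad \int_0^1e_1\,dx=\frac{35}{144}\,,\nonumber\\
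\int_0^1e_2\,dx=-\frac{263}{576}+\Big(\zeta_3-\frac54\Big)\sum_qQ_q^2
+\beta_0\int_0^1\tilde e\,dx\,.\label{eq:total}
\end{gather}

The first number is that of Braaten and Li \cite{BL}. Restoring the electronic
width and $S_{EW}$, the second gives the following coefficient of
$\alpha\alpha_s/\pi^2$ in the hadronic width:
$$\frac34\ln\frac{M_Z^2}{m_\tau^2}+\frac{485}{144}-\frac{\pi^2}2+\frac\Omega4\,.$$
This coincides with Eq.~(23) of Ref.~\cite{CCC}, which was obtained from 29
four--loop master integrals. The agreement tests the decomposition
(\ref{eq:master}), the scalar calculation and the matching at once. The
$O(\alpha\alpha_s^2)$ result in (\ref{eq:total}) is new.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|r|r|r}
$(k,l)$ & $w^{kl}$ & $e_0^{kl}/w^{kl}$ & $e_1^{kl}/w^{kl}$ & $e_2^{kl}/w^{kl}$\\ \hline
$(0,0)$ & $1$ & $0.417$ & $0.243$ & $-0.457$\\
$(1,0)$ & $7/10$ & $0.371$ & $0.302$ & $-0.528$\\
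$(2,0)$ & $8/15$ & $0.306$ & $0.330$ & $-0.592$\\
$(1,1)$ & $1/6$ & $0.578$ & $0.213$ & $-0.326$\\
$(1,2)$ & $13/210$ & $0.522$ & $0.069$ & $-0.266$\\
$(1,3)$ & $1/35$ & $0.463$ & $-0.029$ & $-0.239$\\ \hline
\end{tabular}
\caption{Moments of the Born distribution and relative electroweak coefficients.
The last column includes only the first line of Eq.~(\ref{eq:e2}).}
\label{tab:mom}
\end{center}
\end{table}

Table~\ref{tab:mom} lists the weights commonly used for $\alpha_s$ and $m_s$. The
correction depends appreciably on the weight. With $\alpha/\pi=2.39\times10^{-3}$,
using the total--width value $5/12$ for all moments misses a relative $O(\alpha)$
term of $+3.9\times10^{-4}$ in $R_\tau^{11}$ and of $-2.6\times10^{-4}$ in
$R_\tau^{20}$. These shifts are comparable to the whole uncertainty assigned to the
electroweak factor in Ref.~\cite{Erler}. For $a_s=0.1$, the
$\beta_0$--independent part of $e_2$ changes the total width by about $-10^{-5}$.

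These numbers apply to moments in the photon--inclusive variable $s$. Spectra given
in terms of the purely hadronic mass must first be converted to it.

\section{Summary}

The electroweak correction to hadronic $\tau$ decay was known at
$O(\alpha\alpha_s)$ only for the total width. Equations
(\ref{eq:main})--(\ref{eq:SEW}) give it at the same order for the full
invariant--mass distribution, and therefore for every spectral moment. Conformal
symmetry reduces the problem to the decays into free fermion and scalar doublets,
together with two constants contained in known $\beta$ functions.

The same argument reaches $O(\alpha\alpha_s^2)$, where a direct calculation would
need five--loop forward amplitudes. That order is not complete. The term
proportional to $\beta_0$ is missing, and it may well be larger than the part found
here; the three--loop weak--scale matching is missing too.

The new corrections are much smaller than the present QCD truncation error, so they
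do not alter the value of $\alpha_s(m_\tau^2)$ at the current accuracy. They allow
the width and its moments to be analysed with the same electroweak precision, and
they provide a perturbative reference for the lattice calculations now under way.

\end{document}
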